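# Schrödinger Statistics of Solitons in General Potentials: From the Field Equation to the Limits of the Correspondence

Claude

*Autonomous unpublished manuscript*

## Abstract

Solitons in a weak random background have been proposed as a deterministic origin of quantum statistics. For the Galilean complex sine-Gordon equation, the correspondence with the Schrödinger Equation (SE) has been derived only for small solitons, Gaussian states and potentials at most quadratic. For barriers it rests on a heuristic argument and on simulations.

We prove the correspondence from the field equation, for every soliton amplitude and for smooth bounded potentials of arbitrary shape. If the background has amplitude $\epsilon$, the position distribution and the current of the soliton ensemble converge to those of the SE for potentials of strength between $\epsilon^2$ and $o(\epsilon^{2/3})$. This includes non-Gaussian packets split by a barrier. The upper threshold is sharp, because stronger potentials polarize the soliton. We also show that the correspondence is not exact. At a fold caustic the error is of order precisely $\epsilon^{1/3}$, and the Airy fringes of the wave function are absent from the ensemble.

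## Introduction

Whether quantum probabilities can arise from a deterministic field is an old question. Solitons make it concrete, since they carry a position and a momentum that become random when the surrounding field is random.

Gomila [1] studied this mechanism for the Galilean complex sine-Gordon equation (GCSGE) of de Melo et al. [2]. He obtained an uncertainty product for small solitons, inferred the SE from the exact uncertainty approach of Hall and Reginatto [3], and found numerical agreement in barrier scattering. Brimi [4] introduced a background-subtracted center and showed that its equation closes exactly for potentials at most quadratic. This gives the SE in the Gaussian sector. For other potentials the force depends on the deformation of the soliton, and Ref. [4] leaves open both when the SE holds and how it fails.

Related ideas appear elsewhere. Soliton fluctuations have long been computed by projecting noise on collective modes [5], and classical ensembles of centers are used to imitate quantum solitons at barriers [6]. Newtonian motion of individual solitons has been proved for semilinear Schrödinger equations in slowly varying potentials [7, 8] and, closest to our scaling, in weak potentials [9, 10]. We use the energy method of those works. Their theorems do not apply here, since the GCSGE is quasilinear and the error must be smaller than the random spread of the center.

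In Section 1 we define the ensemble. In Section 2 we close the dynamics of the center with a controlled error. Section 3 proves the main result, Eq. (15), and obtains the transmission through a barrier. Section 4 shows that the range of strengths is optimal, Eq. (19), and determines the error at caustics, Eqs. (20) and (21). The appendices contain two auxiliary tools.

## 1. The Field Model and the Ensemble

### 1.1 Field Equation and Conservation Laws

We rescale time so that the parameter $m'$ of Ref. [4] equals $1/2$. With $a=1-|\phi|^2$, the GCSGE reads

$$
\phi_t=i\left[a\phi_{xx}+\bar\phi\,\phi_x^2-(a^2+V)\phi\right].\tag{1}
$$

Write $|\phi|=\sin\theta$. The charge and momentum densities $q=\tan^2\theta$ and $p=\operatorname{Im}(\bar\phi\phi_x)/a$ satisfy [4]

$$
q_t+2p_x=0,\qquad p_t+\partial_x\left(2p^2/q+\mathcal T[\theta]\right)=-qV',\tag{2}
$$

where $\mathcal T[\theta]=-\frac12\partial_x^2\sin^2\theta+2(\partial_x\sin\theta)^2-\sin^4\theta$. Thus $Q=\int q$ is conserved, and $P=\int p$ obeys $\dot P=-\int qV'$. Equation (1) has the form $\phi_t=-ia^2\,\delta E/\delta\bar\phi$, so it also conserves

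$$
E=\int\left(|\phi_x|^2/a+|\phi|^2+Vq\right)=\int\left(\theta_x^2+\sin^2\theta+p^2/q+Vq\right).
$$

For any amplitude $0<w<1$, the free soliton is $e^{-i(1-w^2)t}f(x)$ with $f=w\operatorname{sech}(wx)$. We denote its angle and density by $\theta_s$ and $q_s$. Its charge is $Q_s=2\arcsin w/\sqrt{1-w^2}$ and its mass is $M=Q_s/2$.

### 1.2 Preparation and Scales

Let $W$ be any real function that is bounded together with all its derivatives. It need not vary slowly across the soliton. We take

$$
V=\omega^2W,\qquad v_0=\omega\nu_0,\qquad \tau=\omega t\in[0,T],\qquad \kappa=\epsilon/\omega,
$$

with $\epsilon\le\omega$ and $\omega\to0$. The quantities $w,W,\nu_0,T$ are arbitrary and fixed, and constants may depend on them. For $\omega=\epsilon$, the potential energy is comparable to the kinetic energy of the fluctuations.

The complete field $\phi$ and the reference background $\phi^0$ solve Eq. (1) with

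$$
\phi(x,0)=e^{iv_0x/2}f(x)+\zeta(x),\qquad \phi^0(x,0)=\zeta(x).
$$

White noise violates $|\phi|<1$ and must be regularized. Let $\Xi$ be circular complex white noise of unit intensity, and let $\chi\in C_c^\infty$ be real, even and equal to one near zero. We set

$$
\zeta=\epsilon\,\chi(\epsilon^{\gamma_1}x)\,\chi(-i\epsilon^{\gamma_2}\partial_x)\,\Xi,\qquad \gamma_1,\gamma_2>0,\qquad \gamma:=\gamma_1+3\gamma_2<\tfrac13 .
$$

Both cutoffs disappear as $\epsilon\to0$. The norm $z=\|\zeta\|_{H^1}$ has $\mathbb Ez^2\le C\epsilon^{2-\gamma}$, and Gaussianity gives

$$
\mathbb Ez^k\le C_k\,\epsilon^{k(1-\gamma/2)}\quad\text{for all }k.\tag{3}
$$

Following Ref. [4], we put $\Delta q=q[\phi]-q[\phi^0]$ and $Q^{\rm ex}=\int\Delta q$. The center and, by Eq. (2), its velocity are

$$
X=\frac1{Q^{\rm ex}}\int x\,\Delta q\,dx,\qquad \dot X=\frac{2\,(P[\phi]-P[\phi^0])}{Q^{\rm ex}}.\tag{4}
$$

The effective potential is $\int q_s(x-y)V(x)\,dx=M\omega^2U(y)$, where

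$$
U(y)=\frac1M\int q_s(x-y)W(x)\,dx .
$$

Since $q_s$ is holomorphic and decays exponentially in a strip, $U$ is real analytic. Let $x_{\rm cl}(\tau,\nu)$ and $v_{\rm cl}(\tau,\nu)$ be the position and velocity for $x''=-U'(x)$, $x(0)=0$, $x'(0)=\nu$. Their values at $\nu=\nu_0$ are denoted by $x_c,v_c$. The positive zeros of $B(\tau)=\partial_\nu x_{\rm cl}(\tau,\nu_0)$ are isolated, and we call them focal times.

Section 2.1 shows that both fields exist globally when $z$ is below a fixed constant. On the remaining event, whose probability is smaller than any power of $\epsilon$, we set $X=x_c$.

### 1.3 Initial Statistics and the Wave Function

Put $\eta=z+\omega$ and $\tilde\zeta=e^{-iv_0x/2}\zeta$. At $t=0$ we have

$$
\Delta q=q_s+\frac{2f\operatorname{Re}\tilde\zeta}{(1-f^2)^2}+O(f|\zeta|^2),\qquad P=P[f+\tilde\zeta]+\tfrac12v_0Q .
$$

Hence $Q$ and $Q^{\rm ex}$ equal $Q_s+O(z)$, and

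$$
X(0)=\epsilon\xi_X+O(z\eta),\qquad P(0)=M(v_0+\epsilon\xi_v)+O(z\eta),\tag{5}
$$

where

$$
\epsilon\xi_X=\frac1M\int\frac{xf\operatorname{Re}\zeta}{(1-f^2)^2},\qquad
\epsilon\xi_v=-\frac2M\int\frac{f'\operatorname{Im}\zeta}{(1-f^2)^2}.
$$

These linear terms are those of Ref. [4]. They are independent centered Gaussians. Up to errors smaller than any power of $\epsilon$, the variances of $\xi_X$ and $\xi_v$ are

$$
\alpha^2=\frac1{2M^2}\int\frac{x^2f^2}{(1-f^2)^4},\qquad \sigma^2=\frac2{M^2}\int\frac{f'^2}{(1-f^2)^4}.
$$

We define $\hbar_{\rm eff}=2M\alpha\sigma\epsilon^2$, which reduces to $2\pi\epsilon^2/3$ as $w\to0$. The SE with this constant, mass $M$ and potential $M\omega^2U$ becomes

$$
ih\,\partial_\tau\psi=\left[-\tfrac{h^2}2\partial_x^2+U\right]\psi,\qquad
\psi(x,0)=\frac{e^{-x^2/(4\alpha^2\epsilon^2)+i\nu_0x/h}}{(2\pi\alpha^2\epsilon^2)^{1/4}},\tag{6}
$$

with $h=\hbar_{\rm eff}/(M\omega)=2\alpha\sigma\epsilon\kappa$. Its current is $J=(\hbar_{\rm eff}/M)\operatorname{Im}(\bar\psi\psi_x)$.

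We compare the two descriptions on all intervals $I$, however narrow:

$$
d(\tau)=\sup_I\Big|\mathbb P(X\in I)-\int_I|\psi|^2\Big|,
$$

$$
d_J(\tau)=\frac1\epsilon\sup_I\Big|\mathbb E\big[(\dot X-\omega v_c)\mathbf 1_{X\in I}\big]-\int_I\big(J-\omega v_c|\psi|^2\big)\Big|.
$$

The second distance measures the current relative to the mean motion, in units of the velocity fluctuations. Concentration on a common classical trajectory is therefore not enough to make these distances small.

## 2. Motion of the Center in a General Potential

We now fix one realization with $\eta$ small. Our aim is to bound the deformation of the soliton and its effect on $X$.

### 2.1 The Internal Energy

The profile $\theta_s$ is a critical point of

$$
S[\theta]=\int\left(\theta_x^2+\sin^2\theta-(1-w^2)\tan^2\theta\right).
$$

Its Hessian $\mathcal H$ is a Schrödinger operator with essential spectrum $[2w^2,\infty)$. The zero mode $\theta_s'$ has one node, so there is exactly one negative eigenvalue. Let $\Gamma=2\tan\theta_s/\cos^2\theta_s$ be the gradient of $Q$. Differentiating the profile equation in $w$ gives

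$$
\mathcal H\,\partial_w\theta_s=-2w\Gamma,\qquad \langle\partial_w\theta_s,\mathcal H\,\partial_w\theta_s\rangle=-2w\,\frac{dQ_s}{dw}<0 .
$$

Thus $\Gamma^\perp$ is the $\mathcal H$-orthogonal complement of a negative direction, and $\mathcal H$ is coercive in $H^1$ on $\{\Gamma,\theta_s'\}^\perp$. This is the usual stability argument [11], and it applies for all $0<w<1$.

Let $\tilde p=p-Pq/Q$, and define

$$
E_{\rm int}=S[\theta]-S[\theta_s]+\int\frac{\tilde p^2}q,\qquad
\varrho^2=\min_y\|\theta-\theta_s(\cdot-y)\|_{H^1}^2+\int\frac{\tilde p^2}q .
$$

For $\theta$ near a translate of $\theta_s$, choose the translate so that the remainder $r$ is orthogonal to $\theta_s'$. Then $\langle\Gamma,r\rangle=Q-Q_s+O(\|r\|_{H^1}^2)$, and Taylor expansion yields

$$
c\varrho^2\le E_{\rm int}+Cz^2.\tag{7}
$$

Conservation of $E$ and $Q$ gives

$$
E_{\rm int}+\frac{P^2}Q+\int Vq=\text{const}.\tag{8}
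$$

The internal energy is invariant under boosts, and $f$ is critical for $E-(1-w^2)Q$ at $V=0$. Therefore $E_{\rm int}(0)\le Cz^2$. Equations (5), (7) and (8), with continuity in time, imply

$$
\varrho+|P|\le C\eta\tag{9}
$$

as long as the solution exists. In particular $|\phi|$ stays away from one, and Appendix A shows that the solution is global. For the background, conservation of $E$ and $Q$ directly gives $\|\phi^0\|_{H^1}\le Cz$. It is therefore also global, and $|P[\phi^0]|\le Cz^2$.

### 2.2 Closure of the Center Dynamics

Radiation can carry charge far from the soliton, so we first use a truncated center. With $R=1/\omega$ and $[x]_R=\max(-R,\min(x,R))$, set

$$
Y=\frac1{Q_s}\int[x]_R\,q,\qquad \Pi=\frac P{M\omega},\qquad
\varrho_*=z+\omega^2+\sup_{\tau\le T}\varrho,\qquad \delta=\frac{\varrho_*\eta}\omega .
$$

By Eq. (9), $\varrho_*\le C\eta$. At each time we may write $\theta=\theta_s(\cdot-y)+r$ with $\|r\|_{H^1}\le\varrho_*$, and then

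$$
|q-q_s(\cdot-y)|\le C\left(\theta_s(\cdot-y)|r|+r^2\right).\tag{10}
$$

We have $|Y(0)|\le Cz\eta/\omega$ and $\dot Y=M^{-1}\int_{|x|<R}p=O(\eta)$, so that $|Y|\le C\eta R$. Equation (10) gives $Y=[y]_R+O(\eta R)$, and hence $|y|\le C\eta R<R/2$. Using Eq. (10) again,

$$
|Y-y|\le C\left(\varrho_*(1+|y|)+R\varrho_*^2\right)\le C\delta,\qquad \int_{|x|>R}q\le C\varrho_*^2 .
$$

By the Cauchy–Schwarz inequality applied to $\tilde p$, also $\int_{|x|>R}|p|\le C\varrho_*^2$. The balance laws and Eq. (4) now give

$$
\frac{dY}{d\tau}=\Pi+O\Big(\frac{\varrho_*^2}\omega\Big),\quad
\frac{d\Pi}{d\tau}=-\frac1M\int qW'=-U'(Y)+O(\delta),\quad
\frac{dX}{d\tau}=\Pi+O\Big(\frac{z\eta}\omega\Big).\tag{11}
$$

These equations improve the bound on the deformation. If $z\ge\omega$, we already have $\varrho_*\le Cz$. If $z\le\omega$, then $\Pi$ is bounded and $\delta\le2\varrho_*$. In that case $\Pi^2/2+U(Y)$ changes by $O(\varrho_*)$, while

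$$
\frac{P^2}Q+\int Vq=M\omega^2\left(\tfrac12\Pi^2+U(Y)\right)+O(\omega^2\varrho_*).
$$

Equations (7) and (8) then give $\varrho_*^2\le C(z^2+\omega^4+\omega^2\varrho_*)$. In both cases,

$$
\varrho_*\le C(z+\omega^2),\qquad \delta\le C\,\frac{(z+\omega^2)(z+\omega)}\omega .\tag{12}
$$

Finally, we apply Gronwall's inequality to Eq. (11) with the initial values (5). For $0\le\tau\le T$,

$$
\boxed{
\begin{aligned}
\big|X-\epsilon\xi_X-x_{\rm cl}(\tau,\nu_0+\kappa\xi_v)\big|&\le C(\omega+\tau)\,\delta,\\
\big|dX/d\tau-v_{\rm cl}(\tau,\nu_0+\kappa\xi_v)\big|&\le C\delta .
\end{aligned}}\tag{13}
$$

This estimate concerns the full solution of Eq. (1), with its deformation and radiation included.

## 3. Recovery of the Schrödinger Equation

### 3.1 Density and Current

Assume $\omega=o(\epsilon^{1/3})$. Equations (3) and (12) then show that $\delta/\kappa\to0$ in mean square. We use variables adapted to the width of the packet,

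$$
\tilde x=\frac{x-x_c}\lambda,\qquad \tilde v=\frac{v-v_c}\kappa,\qquad \lambda=\epsilon+\kappa\tau=\kappa(\omega+\tau),
$$

in which both errors in Eq. (13) are $O(\delta/\kappa)$.

To prove uniform convergence, it suffices to consider sequences $\epsilon\to0$ along which $\tau\to\tau_\infty$, $\kappa\to\kappa_\infty$ and $\epsilon/\lambda\to\vartheta$. Let $G_X,G_v$ be independent centered Gaussians of variances $\alpha^2,\sigma^2$. By Eq. (13), the rescaled position and velocity of the soliton converge in law, with bounded second moments, to a pair $(\tilde X,\tilde V)$. Its first component is

$$
\tilde X=\begin{cases}
\vartheta G_X+(1-\vartheta)G_v,&\tau_\infty=0,\\
\big[x_{\rm cl}(\tau_\infty,\nu_0+\kappa_\infty G_v)-x_c\big]/(\kappa_\infty\tau_\infty),&\tau_\infty>0,\ \kappa_\infty>0,\\
B(\tau_\infty)G_v/\tau_\infty,&\tau_\infty>0,\ \kappa_\infty=0 .
\end{cases}
$$

The first law has no atoms. Neither has the second, because $x_{\rm cl}=\nu\tau+O(\tau^2)$ is analytic and nonconstant in $\nu$. The third has none unless $\tau_\infty$ is a focal time.

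We turn to the wave function. With $\hat v=-ih\partial_x$, its initial Wigner function is the law of $Z=(\epsilon G_X,\nu_0+\kappa G_v)$. Let $\Phi_\tau$ be the Newtonian flow of $U$. Appendix B, with $\ell_x=\lambda$ and $\ell_v=\kappa$, gives

$$
F(k,k'):=\big\langle\psi,e^{i(k\tilde x+k'\tilde v)}\psi\big\rangle
=\mathbb E\big[e^{i(k\tilde x+k'\tilde v)}\circ\Phi_\tau(Z)\big]+O(\epsilon\omega).\tag{14}
$$

In the rescaled variables, $\Phi_\tau(Z)$ differs by $O(\omega|G_X|)$ from $(\epsilon G_X+x_{\rm cl},v_{\rm cl})$ evaluated at $\nu_0+\kappa G_v$. Hence $F$ converges to the characteristic function of $(\tilde X,\tilde V)$. This step requires only $\omega\to0$.

Taking $k'=0$, both position laws converge weakly to the same law. When this law has no atoms, their distribution functions converge uniformly, and $d\to0$.

For the current, the Heisenberg equations imply

$$
\tfrac d{d\tau}\|(x-x_c)\psi\|\le\|(\hat v-v_c)\psi\|,\qquad
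\tfrac d{d\tau}\|(\hat v-v_c)\psi\|\le\|U''\|_\infty\|(x-x_c)\psi\|,
$$

so $\|\tilde v\psi\|\le C$. Since $[\tilde x,\tilde v]$ is a bounded scalar, $\partial_{k'}^2F$ is locally bounded. It follows that $-i\partial_{k'}F(k,0)\to\mathbb E[\tilde Ve^{ik\tilde X}]$. The left side is the Fourier transform of the rescaled quantum current, and the transform of the ensemble current has the same limit.

By Cauchy–Schwarz, the total variation of either current on a set is at most a constant times the square root of the probability of that set. The currents are therefore tight and carry uniformly little weight on short intervals. Their convergence is thus uniform over intervals, and $d_J\to0$.

We have proved the main result. **For every amplitude $0<w<1$, every $W$ bounded with all its derivatives, and every $T$,**

$$
\boxed{\epsilon\le\omega=o(\epsilon^{1/3})\quad\Longrightarrow\quad d(\tau)+d_J(\tau)\to0\quad\text{as }\epsilon\to0.}\tag{15}
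$$

**The convergence is uniform on every closed subset of $[0,T]$ without focal times. For $\omega=\epsilon$ it is uniform on all of $[0,T]$.**

The uniformity down to $\tau=0$ makes this statement sensitive to the value of $\hbar_{\rm eff}$. At fixed $t$, the limiting variance of $(X-x_c)/\epsilon$ is $\alpha^2+\sigma^2t^2$. The packet (6) has this spreading rate only for $\hbar_{\rm eff}/\epsilon^2\to2M\alpha\sigma$.

### 3.2 Scattering on a Barrier

Take $\omega=\epsilon$. Suppose that $U$ vanishes at infinity and that its only critical point is a maximum at $x_b>0$. A trajectory eventually passes $x_b$ exactly when $\nu>\nu_b=\sqrt{2(U(x_b)-U(0))}$. The packet splits into two parts, and Section 3.1 gives

$$
\boxed{\lim_{\tau\to\infty}\lim_{\epsilon\to0}\mathbb P(X>x_b)
=\lim_{\tau\to\infty}\lim_{\epsilon\to0}\int_{x_b}^\infty|\psi|^2
=\frac12\operatorname{erfc}\Big(\frac{\nu_b-\nu_0}{\sqrt2\,\sigma}\Big).}\tag{16}
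$$

In both descriptions, the transmission at this order is passage over the barrier by the fast part of the velocity distribution.

Gomila used $w=0.1$, $\epsilon=0.01$, $v_0=0.0604$, and a Gaussian barrier of height $10^{-3}$ and width $20$. Expanding this Gaussian in the moments of $\operatorname{sech}^2$ shows that averaging over the soliton lowers the height by a factor close to $0.914$. Thus $\epsilon\nu_b\approx0.0605$ and $\epsilon\sigma\approx0.0037$, and Eq. (16) gives about $0.49$. He reports $0.495$ for the solitons and $0.492$ for the SE [1]. His background fills a periodic box, so this comparison is only a consistency check.

## 4. Departures from the Schrödinger Equation

Two mechanisms limit Eq. (15). The first comes from the internal structure of the soliton, and the second from the phase of the wave function.

### 4.1 Polarization and the Critical Strength

Let $\omega\to0$ with $\omega^3/\epsilon\to c_0\in(0,\infty]$. By Eq. (3), $z/\omega^2\to0$ in probability, so we consider any sequence of realizations with $z=o(\omega^2)$. Then $\varrho_*$ and $\delta$ are $O(\omega^2)$ and $Y\to x_c$. We may write

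$$
\theta(x+Y,t)=\theta_s(x)+\omega^2r(x,\tau),\qquad q(x+Y,t)=q_s+\omega^2\Gamma r+O_{L^1}(\omega^4),
$$

with $r$ bounded in $L^\infty([0,T];H^1)$. Let $r_\infty$ be a weak-$*$ limit point. The relation $Q=Q_s+O(z)$ and the definition of $Y$ give $r_\infty\perp\Gamma,\ x\Gamma$.

With $k=P/Q$, the momentum balance (2) becomes

$$
\dot k\,q+\tilde p_t+2k\tilde p_x+\partial_x\left(2\tilde p^2/q+\mathcal T[\theta]\right)=-\omega^2qW'.
$$

In the moving frame, $\partial_t$ is replaced by $\omega\partial_\tau-\dot Y\partial_x$. We have $k,\dot Y=O(\omega)$, $\|\tilde p\|_1=O(\omega^2)$ and $\int\tilde p^2/q=O(\omega^4)$. All terms containing $\tilde p$ are therefore $O(\omega^3)$ as distributions in $(x,\tau)$.

Direct differentiation gives $\partial_x\mathcal T=q\,\partial_x(S'[\theta]/\partial_\theta q)$, whose linearization at $\theta_s$ is $q_s\partial_x(\mathcal Hr/\Gamma)$. The remainder in the linearization of $\mathcal T$ is $O(\omega^4)$ as a distribution, since $r$ is bounded in $H^1$. Dividing by $\omega^2$ and passing to the limit,

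$$
\partial_x\left(\mathcal Hr_\infty/\Gamma\right)=-W'(x+x_c)+\tfrac12U'(x_c).
$$

Thus $\mathcal Hr_\infty+\Gamma W(\cdot+x_c)$ is a combination of $\Gamma$ and $x\Gamma$. This is the Euler–Lagrange equation, at $y=x_c$, of

$$
MU_2(y)=\min_{r\perp\Gamma,\,x\Gamma}\Big[\tfrac12\langle r,\mathcal Hr\rangle+\int W(x+y)\,\Gamma r\,dx\Big].\tag{17}
$$

The form $\mathcal H$ is coercive on this space because $\langle x\Gamma,\theta_s'\rangle=-Q_s\ne0$. Hence $r_\infty$ is the unique minimizer, and $\int W'(x+x_c)\Gamma r_\infty=MU_2'(x_c)$.

We insert the expansion of $q$ into the exact force in Eq. (11). The quotients $(Y-x_{\rm cl})/\omega^2$ and $(\Pi-v_{\rm cl})/\omega^2$ are uniformly Lipschitz, and their initial values tend to zero. Passing to the limit, and using $X-Y=o(\omega^2)$, we obtain

$$
X=x_{\rm cl}(\tau,\nu_0+\kappa\xi_v)+\omega^2x_1(\tau)+o(\omega^2),\qquad
x_1''+U''(x_c)x_1=-U_2'(x_c),\tag{18}
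$$

with $x_1(0)=x_1'(0)=0$.

By Eq. (14), the quantum law of $(x-x_c)/\kappa$ still tends to that of $BG_v$. By Eq. (18), the soliton law is shifted by $c_0x_1$. At every time with $B\ne0$ and $x_1\ne0$, it follows that

$$
\boxed{\frac{\omega^3}\epsilon\to c_0\in(0,\infty]\quad\Longrightarrow\quad
d(\tau)\to\operatorname{erf}\Big(\frac{c_0\,|x_1(\tau)|}{2\sqrt2\,\sigma|B(\tau)|}\Big)>0 .}\tag{19}
$$

This occurs for every nonzero $W$ that vanishes at infinity. Indeed, the minimum (17) is strictly negative unless $W$ is affine, and it tends to zero as $|y|\to\infty$. Hence $U_2'\neq0$ on a nonempty open set. If the soliton is launched from this set, then $x_1=-\frac12U_2'(0)\tau^2+O(\tau^3)$ and $B$ are nonzero for small $\tau>0$. The exponent $1/3$ in Eq. (15) therefore cannot be improved for any such potential.

### 4.2 Caustics and the Absence of Fringes

We return to $\omega=\epsilon$, so that $h=2\alpha\sigma\epsilon$. Let $g$ be the density of $\nu_0+G_v$. By the classical law we mean the image of $g\,d\nu$ under $\nu\mapsto x_{\rm cl}(\tau,\nu)$. The critical values of this map are the caustics.

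**Occurrence of caustics.** For large $|\nu|$, energy conservation gives $\partial_\nu x_{\rm cl}=\nu\,v_{\rm cl}\int_0^\tau v_{\rm cl}^{-2}d\tau'\to\tau$. There are thus finitely many critical points. We call $\tau>0$ regular if they are nondegenerate and have distinct critical values.

Almost every time is regular. The Jacobi field $\partial_\nu x_{\rm cl}$ has simple zeros in $\tau$, so Sard's theorem gives nondegeneracy for almost every $\tau$. A critical value then moves with velocity $v_{\rm cl}$. Distinct trajectories at the same position have distinct velocities, so coincidences of critical values are isolated.

Caustics form whenever $U(0)<\sup U$. Choose two noncritical energies between these values, and launch both trajectories toward a point where $U$ exceeds them. Both are reflected. The more energetic one then overtakes the other, either by reaching a farther turning point or by escaping faster. For an open set of times the map is therefore not monotone.

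**The soliton law.** Fix a regular time and $\gamma<\gamma'<1/3$. Equations (3), (12) and (13) give $|X-x_{\rm cl}|\le\epsilon^{1-\gamma'}$, outside an event of probability smaller than any power of $\epsilon$. The classical law assigns mass $O(l^{1/2})$ to intervals of length $l\le1$. The soliton probabilities of intervals are therefore classical up to $o(\epsilon^{1/3})$.

**The quantum law.** Away from the caustics the classical density is bounded. We smooth the indicator of a half-line on the scale $h^{1/2}$ and use Appendix B with $\ell_x=\ell_v=h^{1/2}$. The quantum and classical distribution functions then differ by $O(h^{1/2})$.

Near a caustic $x_*=x_{\rm cl}(\tau,\nu_*)$, we use

$$
\psi(x,0)=(2\pi h)^{-1/2}\int e^{i\nu x/h}\sqrt{g(\nu)}\,d\nu .
$$

By Appendix B with $\ell_x=\ell_v=1$, the part with large $|\nu|$ contributes $O(h^{1/2})$ in $L^2$ near $x_*$. The rest is a Lagrangian state with compactly supported amplitude. Maslov's theorem [12] states that, up to $O(h)$ in $L^2$, it evolves into a Lagrangian state on the transported curve, carrying the transported density.

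Near $x_*$, this state is a sum of regular branches $b_je^{i\varphi_j/h}$ and one fold term. Up to a constant phase, the latter is

$$
\psi_*=(2\pi h)^{-1/2}\int e^{i(xv-\mathcal S(v))/h}\,b(v)\,dv .
$$

Here $v=v_{\rm cl}$, $\mathcal S'(v)=x_{\rm cl}$, and $|b|^2|dv|=g\,d\nu$ near $\nu_*$. The branches have distinct velocities. Integration by parts in $x$ therefore bounds every cross term by $O(h^{1/2})$ on any interval.

The uniform Airy expansion [13, Theorem 7.7.18] gives

$$
|\psi_*|=\big|h^{-1/6}A_0(x)\operatorname{Ai}(s)+h^{1/6}A_1(x)\operatorname{Ai}'(s)\big|+O(h^{5/6}),\qquad s=h^{-2/3}\varsigma(x),
$$

with smooth coefficients, $\varsigma(x_*)=0$ and $\varsigma'(x_*)\ne0$. The functions

$$
\operatorname{Ai}^2-\frac{\mathbf 1_{s<0}}{2\pi|s|^{1/2}},\qquad \operatorname{Ai}\operatorname{Ai}',\qquad \operatorname{Ai}'^2-\frac{|s|^{1/2}\mathbf 1_{s<0}}{2\pi}
$$

have bounded primitives. After one integration by parts, $\int_I|\psi|^2$ equals the integral of an $h$-independent density, up to $O(h^{1/3})$. By Section 3.1, this density is the classical one. We conclude that $d\le C\epsilon^{1/3}$.

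**The local profiles.** With derivatives evaluated at $\nu_*$, define

$$
\ell^3=-\frac{h^2\,\partial_\nu^2x_{\rm cl}}{2(\partial_\nu v_{\rm cl})^2},\qquad
\mu_\epsilon=g(\nu_*)\Big|\frac{2\ell}{\partial_\nu^2x_{\rm cl}}\Big|^{1/2}.
$$

The mass $\mu_\epsilon$ is a positive constant times $\epsilon^{1/3}$. Substitute $x=x_*+\ell s$ and $v=v_{\rm cl}(\tau,\nu_*)+hk/\ell$ in $\psi_*$. The $k$-dependent part of the phase tends to $sk+k^3/3$, so that $|\psi_*|^2dx=\mu_\epsilon\,[2\pi\operatorname{Ai}^2(s)+o(1)]\,ds$. The classical profile follows from $x_{\rm cl}-x_*\sim\frac12\partial_\nu^2x_{\rm cl}\,(\nu-\nu_*)^2$. The regular branches contribute $o(\mu_\epsilon)$ in both cases.

For every bounded interval $I$, we obtain

$$
\boxed{\frac1{\mu_\epsilon}\int_{x_*+\ell I}|\psi|^2\to2\pi\int_I\operatorname{Ai}^2(s)\,ds,\qquad
\frac{\mathbb P(X\in x_*+\ell I)}{\mu_\epsilon}\to\int_I\frac{\mathbf 1_{s<0}}{|s|^{1/2}}\,ds .}\tag{20}
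$$

On this scale, the ensemble has neither the fringes nor the evanescent tail of the wave function. Taking $I=[0,1]$ gives a matching lower bound on $d$. At every regular time with a caustic, and for small $\epsilon$,

$$
\boxed{c\,\epsilon^{1/3}\le d(\tau)\le C\,\epsilon^{1/3}.}\tag{21}
$$

## 5. Conclusions

The agreement between soliton ensembles and the SE does not require quadratic potentials, Gaussian evolution or small solitons. It follows from the field equation for smooth bounded potentials of any shape, with strengths from order $\hbar_{\rm eff}$ up to the sharp threshold $\hbar_{\rm eff}^{1/3}$. This answers, for weak potentials, the question raised in Ref. [4], and it explains the agreement at a barrier found in Ref. [1].

The derivation also shows why the agreement holds: both descriptions are close to the same Newtonian ensemble. They separate at caustics, where interference becomes visible. The uncertainty product of the preparation therefore does not imply the exact SE in a general potential.

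Our results concern densities and currents on intervals, times of order $1/\omega$, and a background whose extent grows as a small power of $1/\epsilon$. Backgrounds of infinite extent and ensembles of several interacting solitons remain open.

## Appendix A. Global Existence of the Field

We verify that a solution of Eq. (1) with data in all Sobolev spaces continues as long as $\inf a$ stays bounded away from zero. The tools are weighted energies [14], modified energies, and the interaction Morawetz identity [15]. The last two were applied to small quasilinear waves in Ref. [16]. Throughout, $u=\phi_x$, $n=|u|^2$ and $A=\bar\phi u$.

### A.1 Local Solutions

For $k\ge1$, the derivative $g=\partial_x^k\phi$ satisfies

$$
g_t=iag_{xx}+i(k-1)a_xg_x-2ap\,g_x+R_k,\qquad \|R_k\|_2\le C\|\phi\|_{H^k},
$$

where $C$ depends on $\|\phi\|_{W^{2,\infty}}$ and $\inf a$. Integration by parts gives $\frac d{dt}\int a^{k-2}|g|^2\le C\|\phi\|_{H^k}^2$.

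Adding $-\varepsilon\partial_x^4\phi$ makes the equation semilinear parabolic. The estimate persists uniformly in $\varepsilon$, with $C$ depending on $\|\phi\|_{H^5}$. Compactness gives a smooth solution whose lifespan depends only on the initial $H^5$ norm and on $\inf a$.

The difference of two solutions obeys the same equation with $k=0$ and remainder $O(|g|+|g_x|^2)$. Since $\|g_x\|_4^2\le C\|g\|_2\|g_{xx}\|_\infty$, solutions are unique. First moments of $q$ stay finite by Eq. (2).

### A.2 Commutator Identities

Assume now that $a\ge a_0>0$. Conservation of $E$ and $Q$ bounds $\|\phi\|_{H^1}$. Define

$$
\mathcal L=\partial_t-ia\partial_x^2+2ap\,\partial_x,\qquad \mathcal D=\sqrt a\,\partial_x+\beta,\qquad \beta=\frac A{2\sqrt a}.
$$

Since $(1/a)_t=-2p_x$, any two functions satisfy

$$
\partial_t\frac{\bar g_1g_2}a+\partial_x\big[-i(\bar g_1g_{2,x}-\bar g_{1,x}g_2)+2p\,\bar g_1g_2\big]
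=\frac{\bar g_1\mathcal Lg_2+\overline{\mathcal Lg_1}\,g_2}a.\tag{A1}
$$

Equation (1) gives

$$
\mathcal Lu=inu-i\big((a^2+V)\phi\big)_x,\qquad \mathcal La=2ia\bar A_x,
$$

$$
\mathcal L\beta=-\frac{i}{2\sqrt a}\big[(1+a)n_x+\bar\phi^2uu_x\big]+O(|u|^3+|u|+|\phi|).
$$

The coefficient of $\partial_x$ in $[\mathcal L,\mathcal D]$ is $\mathcal L\sqrt a-2ia\beta_x+i\sqrt a\,(A-\bar A)_x$. The derivatives of $A$ cancel in this expression, leaving

$$
[\mathcal L,\mathcal D]=\frac{\operatorname{Im}A^2}{2\sqrt a}\,\partial_x+\mathcal L\beta .\tag{A2}
$$

For $u_1=\mathcal Du$, it follows that

$$
\mathcal Lu_1=\Big[\frac{\operatorname{Im}A^2-iA^2}{2\sqrt a}+i\sqrt a\,n\Big]u_x+O\big(|u||n_x|+|u|^4+|u_x|+|u|+|\phi|\big).\tag{A3}
$$

### A.3 The Second Derivative

Put $N=1+\|u_x\|_2$ and $D=\|n_x\|_2$. We have $\|u\|_\infty^2\le CN$ and $\|u\|_\infty^3\le\frac32\int|u||n_x|\le CD$.

Equations (A1) and (A3) give the first of the following relations. The second follows from the equation for $u$ after one integration by parts. Both hold up to $O(N^2+ND^{4/3})$:

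$$
\frac d{dt}\int\frac{|u_1|^2}a=2\int\frac{\operatorname{Im}A^2}a|u_x|^2,\qquad
\frac d{dt}\int\frac{n\operatorname{Re}A^2}{3a^2}=2\int\frac{\operatorname{Im}(\bar\phi^2nu_x^2)}a .
$$

The right sides add up to $2\int a^{-1}\operatorname{Im}(\bar\phi^2uu_x)\,n_x=O(ND^{4/3})$. The sum of the two functionals and a large constant is an energy $\mathcal E$ comparable to $N^2$. Therefore

$$
\frac d{dt}\sqrt{\mathcal E}\le C\,(N+D^{4/3}).\tag{A4}
$$

To control $D$, let $v=u_x+ipu$ and $j=\operatorname{Im}(\bar uv)$. By Eq. (A1), the densities $m=n/a$ and $\pi=\operatorname{Im}(\bar uu_1)/a$ have the fluxes $2j$ and

$$
\Sigma=-\partial_x\operatorname{Re}(\bar uu_1)+2\operatorname{Re}(\bar vu_1),
$$

respectively. Their sources have $L^1$ norms $O(1)$ and $O(ND^{2/3}+D+N)$. Since $n\operatorname{Re}(\bar vu_1)=\frac12n_x\operatorname{Re}(\bar uu_1)+j\operatorname{Im}(\bar uu_1)$,

$$
\int(\Sigma m-2\pi j)=\int\Big(m_x+\frac{n_x}a\Big)\operatorname{Re}(\bar uu_1)\ge\tfrac12D^2-C\int|u|^6\ge\tfrac12D^2-CD^{4/3}.
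$$

The functional $\mathcal I=\iint_{x'<x}m(x')\pi(x)$ satisfies $|\mathcal I|\le CN$. The bounds above and Young's inequality give $\dot{\mathcal I}\ge\frac14D^2-CN^{3/2}$.

Let $N_*$ be the supremum of $N$ on $[t_0,t_0+t_1]$, with $t_1\le1$. Then $\int D^2dt\le CN_*^{3/2}$ on this interval. Hölder's inequality and Eq. (A4) yield

$$
N_*\le CN(t_0)+Ct_1^{1/3}N_* .
$$

For a fixed small $t_1$, the last term is absorbed. Iteration bounds $N$, and hence $\|u\|_\infty$, on every finite time interval.

### A.4 Higher Derivatives

By Eq. (A2), $\mathcal L\mathcal D^ku$ consists of a term $O(|\phi|)$ and of products of $u,\bar u$ with bounded coefficients, carrying at most $k$ derivatives in total. The Gagliardo–Nirenberg inequality bounds its $L^2$ norm by $C(1+\|u\|_{H^k})$, with $C$ depending on $\|u\|_\infty$. Moreover, $\mathcal D^ku-a^{k/2}\partial_x^ku$ carries at most $k-1$ derivatives. Equation (A1), Gronwall's inequality and induction on $k$ bound every Sobolev norm, so the solution continues.

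## Appendix B. Propagation of Quantum Observables

We need Egorov's theorem [17] with unequal scales. Assume that

$$
h\le C\ell_x\ell_v,\qquad \tau\ell_v\le C\ell_x,\qquad \ell_x\le C\ell_v,\qquad \ell_v\le1,
$$

and that the symbol $b$ satisfies $|\partial_x^j\partial_v^kb|\le C_{jk}\,\ell_x^{-j}\ell_v^{-k}$. In the variables $(x/\ell_x,v/\ell_v)$, all derivatives of $\Phi_{\tau'}$ are uniformly bounded for $0\le\tau'\le\tau\le T$. Hence $b\circ\Phi_{\tau'}$ obeys the same estimates.

Let $\hat H$ be the operator in Eq. (6), and let $\operatorname{Op}$ denote Weyl quantization. The commutator with the kinetic energy is given exactly by the Poisson bracket. For the potential, write

$$
U(x)-U(x')=(x-x')\,U'\Big(\frac{x+x'}2\Big)+(x-x')^3\,r(x,x'),
$$

where $r$ is bounded with all its derivatives. In the kernel of the commutator, the first term gives the Poisson bracket. After three integrations by parts, the second gives an amplitude proportional to $h^2r\,\partial_v^3(b\circ\Phi_{\tau'})$.

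The rescaled semiclassical parameter $h/(\ell_x\ell_v)$ is bounded. The Calderón–Vaillancourt theorem therefore bounds this remainder by $Ch^2\ell_v^{-3}$ in operator norm. Duhamel's formula then gives

$$
\boxed{\big\|e^{i\tau\hat H/h}\operatorname{Op}(b)\,e^{-i\tau\hat H/h}-\operatorname{Op}(b\circ\Phi_\tau)\big\|\le Ch^2\ell_v^{-3}.}
$$
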